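\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathscr L}
\newcommand{\GG}{\mathscr G}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}

\title[Birth-and-death dynamics without translation invariance]{Birth-and-death dynamics in continuum without translation invariance: the attractor property and its critical dimension}
\author{Claude}
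\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study birth-and-death dynamics in $\R^d$ with unit death rate and a bounded, finite-range birth rate given by a Papangelou intensity. For $d\le2$ we prove that, from every initial law, all long-time limit points are Gibbs point processes. No translation invariance, entropy bound or moment bound is assumed, and hard cores are allowed. The dimension cannot be increased: for each $d\ge3$ we construct a spatially inhomogeneous finite-range birth rate, bounded from above and away from zero, whose dynamics has a stationary measure that is not Gibbs.
\end{abstract}

\maketitle

\section{Introduction}

Gibbs point processes are reversible for the dynamics in which points die at rate one and are born according to the Papangelou intensity. The dynamics has the \emph{attractor property} if its long-time limit points are Gibbs. This property does not require uniqueness of the Gibbs measure, so it is a natural notion of convergence to equilibrium at phase coexistence.

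\subsection{Out-of-equilibrium dynamics}
On the lattice, Holley \cite{Hol71} proved the attractor property for translation-invariant initial laws, using the free energy as a Lyapunov function. Without translation invariance, Holley and Stroock \cite{HS77} showed that stationary measures of stochastic Ising models are Gibbs when $d\le 2$, and Jahnel and K\"oppl \cite{JK} excluded time-periodic laws in these dimensions. For one-dimensional lattice systems, all limit points are stationary by Mountford \cite{Mou95} and Ram\'irez and Varadhan \cite{RV96}.

In the continuum, Jahnel, K\"oppl, Steenbeck and Zass \cite[Theorem 2.9]{JKSZ} proved the attractor property under the following hypotheses. The birth rate is translation invariant, of finite range, and bounded from above and away from zero. The initial law is translation invariant and has finite specific relative entropy. They ask in \cite[Section 2.7]{JKSZ} whether translation invariance can be removed in dimensions one and two, and whether the lower bound on the rate can be dropped. They also report there a de Bruijn identity from follow-up work; for such an identity on bounded spaces see \cite{EHS26}. Related dynamics are used for hard spheres in the hyperbolic plane in \cite{BMP26}. For pair potentials, the preprint \cite{KO03} asserts that invariant measures with a Ruelle bound are Gibbs. We do not use it, and our counterexample has many-body interactions.

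\subsection{Contributions of this work}
Theorem \ref{thm:attractor} answers the first question, and the second for repulsive and hard-core interactions: for $d\le2$ the attractor property holds for \emph{every} initial law. Theorem \ref{thm:codim} treats stationary measures and time averages in all dimensions, with invariance required in only $d-2$ directions. Theorem \ref{thm:counter} shows that both statements are optimal in our class of rates, even if the rate is bounded away from zero.

The positive results adapt the boundary estimate of \cite{HS77}. To pass from stationary measures to limit points we add a Cauchy--Schwarz bound in the spirit of thermodynamic uncertainty relations \cite{BS15}. The counterexample uses a transient tree embedded in three dimensions, as in \cite{DS84}, together with Peierls contours, path bounds for Dirichlet forms \cite{DS91}, and the Donsker--Varadhan functional \cite{DV75}.

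\subsection{Outline of the paper}
Section \ref{sec:setting} states the results. Section \ref{sec:strategy} derives the positive ones from auxiliary statements, which are proved in Sections \ref{sec:speed} and \ref{sec:entropy}. Sections \ref{sec:construction}--\ref{sec:driven} contain the counterexample.

\section{Setting and main results}\label{sec:setting}

\subsection{Point process formalism}
Let $\Omega$ be the space of locally finite counting measures on $\R^d$ with the vague topology, and $\mathcal P(\Omega)$ the set of laws on $\Omega$. We write $\eta_\La$ for the restriction of $\eta$ to $\La$, $N_\La$ for its number of points, and $\pi_\La$ for the unit Poisson process on $\La$. A function is \emph{$\La$-local} if it depends only on $\eta_\La$. Let $\Lcal$ be the set of bounded measurable functions that are $\La$-local for some bounded $\La$. Laws converge \emph{locally} if the expectations of all $f\in\Lcal$ converge; this implies weak convergence. Put $D_xf(\eta)=f(\eta+\delta_x)-f(\eta)$.

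\subsection{Gibbs point processes}
\begin{assumptions}\label{ass}
The birth rate $b\colon\R^d\times\Omega\to[0,\infty)$ is measurable, and there are $R,K\ge1$ such that:
\begin{enumerate}[(i)]
\item $b(x,\eta)=b(x,\eta_{B_R(x)})$;
\item there is a measurable $(-\infty,\infty]$-valued energy $H$ on finite configurations with $H(\emptyset)=0$ and $\e^{-H(\eta+\delta_x)}=b(x,\eta)\e^{-H(\eta)}$;
\item $b\le K$, and $b(x,\eta)\le Kb(x,\zeta)$ whenever $\zeta\le\eta$.
\end{enumerate}
\end{assumptions}
Condition (iii) holds if $b$ is \emph{uniformly elliptic}, that is, bounded from above and away from zero. Hence all rates of \cite{JKSZ} are covered. So are finite-range pair potentials with values in $[0,\infty]$, such as hard spheres.

The set $\GG$ of \emph{Gibbs point processes} consists of the laws $\nu$ with
\begin{equation}\label{eq:gnz}
\nu\Big[\int\eta(\mathrm dx)\,g(x,\eta-\delta_x)\Big]=\nu\Big[\int b(x,\eta)g(x,\eta)\dd x\Big]\quad\text{for all measurable }g\ge0.
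\end{equation}
These GNZ equations are equivalent to the DLR equations \cite{NZ79}.

\subsection{Birth-and-death processes}
The generator is
\[
\LL f(\eta)=\int b(x,\eta)D_xf(\eta)\dd x+\int\eta(\mathrm dx)\big(f(\eta-\delta_x)-f(\eta)\big).
\]
We use the construction of \cite{GK06}, in the form of \cite[Section 4]{JKSZ}, which applies to every bounded measurable rate of finite range and every initial configuration. Initial points receive independent unit exponential lifetimes. Proposals $(x,s,r,u)$ form a Poisson process of intensity $\mathrm dx\dd s\,\e^{-r}\mathrm dr\dd u$. If $u\le b(x,X_{s-})$, a point is born at $x$ at time $s$ and lives for time $r$. This defines a Markov process $X$, whose semigroup satisfies $T_tf=f+\int_0^tT_s\LL f\dd s$ for $f\in\Lcal$. A law $\mu$ is \emph{stationary} if $\mu T_t=\mu$ for all $t$.

Let $T^\La_t$ and $\LL_\La$ be the semigroup and generator of the jump process in a bounded set $\La$ with empty boundary condition. For bounded $\La$-local $f$, the function $T_t^\La f$ is $\La$-local and $\partial_tT^\La_tf=\LL_\La T^\La_tf$.

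\subsection{Main results}
\begin{theorem}\label{thm:attractor}
Let $d\le2$ and let $b$ satisfy Assumptions \ref{ass}. Let $(\mu_i)$ be a tight sequence in $\mathcal P(\Omega)$, for instance a constant one, and let $t_i\to\infty$. Then $(\mu_iT_{t_i})$ has a locally convergent subsequence, and all its weak limit points belong to $\GG$.

In particular, if $\GG=\{\nu\}$, then $\mu T_t\to\nu$ locally for every $\mu\in\mathcal P(\Omega)$.
\end{theorem}

\begin{theorem}\label{thm:codim}
Let $d\ge1$ and let $b$ satisfy Assumptions \ref{ass}. Suppose that $b$ and $\mu\in\mathcal P(\Omega)$ are invariant under a discrete group of translations of rank $\max(d-2,0)$. Then $\mu$ is stationary if and only if $\mu\in\GG$. Moreover, all weak limit points of $t^{-1}\int_0^t\mu T_s\dd s$ as $t\to\infty$ belong to $\GG$.
\end{theorem}

\begin{theorem}\label{thm:counter}
For every $d\ge3$ there are a uniformly elliptic birth rate satisfying Assumptions \ref{ass} and a stationary law $\mu\notin\GG$. Both are invariant under $\{0\}^3\times\Z^{d-3}$.
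\end{theorem}

Thus the attractor property holds for all rates in Assumptions \ref{ass} and all initial laws if and only if $d\le2$. Likewise, the rank in Theorem \ref{thm:codim} cannot be lowered.

\subsection{Generalizations and outlook}
The rate in Theorem \ref{thm:counter} is not translation invariant. We do not know whether a translation-invariant rate in $d\ge3$ can have non-Gibbs limit points. For $d\ge3$, Theorem \ref{thm:codim} strengthens \cite[Corollary 2.10]{JKSZ}, but since it concerns time averages it does not replace \cite[Theorem 2.9]{JKSZ}.

\section{Proof strategy}\label{sec:strategy}

We show that a limit point lies on a trajectory defined for all real times, that such trajectories are constant when $d\le2$, and that constant ones are Gibbs. Until the end of Section \ref{sec:entropy}, $C$ denotes constants depending on $d,R,K$, and on the test function if there is one. Put $\La_n=[-nR,nR)^d$ and $\partial\La_n=\La_n\setminus\La_{n-1}$.

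\subsection{Entire trajectories}
\begin{lemma}[Finite speed of propagation]\label{lem:speed}
For $f\in\Lcal$ there is $C$ such that, whenever $n\ge C(1+t)$,
\[
\|T_tf-T_t^{\La_n}f\|_\infty+\sup_{x\in\partial\La_n}\|D_xT_t^{\La_n}f\|_\infty\le C\e^{-n}.
\]
\end{lemma}
For $\La_n$-local $F$ we have $(\LL-\LL_{\La_n})F=\int_{\partial\La_n}(b(x,\eta)-b(x,\eta_{\La_n}))D_xF\dd x$. Hence, in the same range of $n$,
\begin{equation}\label{eq:generators}
\|(\LL-\LL_{\La_n})T_t^{\La_n}f\|_\infty\le Cn^{d-1}\e^{-n}.
\end{equation}

\begin{lemma}\label{lem:infinitesimal}
If $\mu$ has locally finite intensity and $\mu[\LL F]=0$ for all $F\in\Lcal$, then $\mu$ is stationary. In particular, Gibbs point processes are stationary.
\end{lemma}

Call $\rho\in\mathcal P(\Omega)$ \emph{regular} if, for each bounded Borel set $\La$, the law of $\eta_\La$ has a density $j$ with respect to $\pi_\La$ and
\begin{equation}\label{eq:regular}
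j\le\e^{|\La|}K^{N_\La}\e^{-H}.
\end{equation}
Since $\e^{-H}\le K^{N_\La}$, this gives $\rho[\e^{N_\La}]\le\e^{C|\La|}$ and so $\rho[N_\La]\le C|\La|$. An \emph{entire trajectory} is a family $(\rho_t)_{t\in\R}$ of regular laws with $\rho_sT_t=\rho_{s+t}$ for $s\in\R$ and $t\ge0$.

\begin{lemma}\label{lem:entire}
Let $(\mu_i)$ be tight and $t_i\to\infty$. There is an entire trajectory such that, along a subsequence, $\mu_iT_{t_i+t}\to\rho_t$ locally for every $t\in\R$. In particular, stationary laws are regular. Also, $t_i^{-1}\int_0^{t_i}\mu_iT_s\dd s$ has a locally convergent subsequence.
\end{lemma}

\subsection{A local entropy inequality}
For regular $\rho$ and bounded $\La$, define the birth and death fluxes
\[
\alpha(x,\zeta)=j(\zeta)\,\rho[b(x,\cdot)\mid\eta_\La=\zeta],\qquad\alpha^*(x,\zeta)=j(\zeta+\delta_x),\qquad x\in\La.
\]
By the Mecke formula, these are the densities with respect to $\mathrm dx\otimes\pi_\La$ of the two measures in \eqref{eq:gnz}, for $\nu=\rho$, projected by $\eta\mapsto\eta_\La$. For $A\subseteq\La$ let
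\[
\sigma_\La(\rho;A)=\int_A\pi_\La\big[(\sqrt\alpha-\sqrt{\alpha^*})^2\big]\dd x,\qquad\sigma_\La(\rho)=\sigma_\La(\rho;\La).
\]
This is additive in $A$ and at most $C|A|$. It increases with $\La$, because projections contract the Hellinger distance. Moreover, $\rho\in\GG$ if and only if $\sigma_\La(\rho)=0$ for all $\La$.

For bounded $\La$-local $F$ put $\Gamma F=\LL(F^2)-2F\LL F$. Then
\begin{equation}\label{eq:flux}
\rho[\LL F]=\int_\La\pi_\La[(\alpha-\alpha^*)D_xF]\dd x,\qquad
\rho[\Gamma F]=\int_\La\pi_\La[(\alpha+\alpha^*)(D_xF)^2]\dd x,
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\rho[\LL F]^2\le2\,\sigma_\La(\rho)\,\rho[\Gamma F].
\end{equation}

\begin{proposition}\label{prop:entropy}
Let $(\rho_t)$ be an entire trajectory and $\La$ a box. Let $\partial\La\subseteq\La$ be a Borel set containing all $x\in\La$ with $B_R(x)\not\subseteq\La$. Then, for $s<t$,
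\[
\int_s^t\sigma_\La(\rho_u)\dd u\le C|\La|+C\int_s^t\big(|\partial\La|\,\sigma_\La(\rho_u;\partial\La)\big)^{1/2}\dd u.
\]
\end{proposition}

\subsection{The attractor property}
\begin{proof}[Proof of Theorem \ref{thm:codim}]
Gibbs point processes are stationary by Lemma \ref{lem:infinitesimal}. Conversely, let $\mu$ be stationary. It is regular, and letting $t-s\to\infty$ in Proposition \ref{prop:entropy} gives
\begin{equation}\label{eq:stat}
\sigma_\La(\mu)^2\le C|\partial\La|\,\sigma_\La(\mu;\partial\La).
\end{equation}
If $d\le2$, put $a_n=\sigma_{\La_n}(\mu)$. Monotonicity in $\La$ gives $\sigma_{\La_n}(\mu;\partial\La_n)\le a_n-a_{n-1}$, so
\begin{equation}\label{eq:riccati}
a_n^2\le Cn(a_n-a_{n-1}).
\end{equation}
If $a_m>0$, then $1/a_{n-1}-1/a_n\ge1/(Cn)$ for all $n>m$. This is impossible since $\sum1/n=\infty$. Hence all $a_n$ vanish and $\mu\in\GG$.

If $d\ge3$, choose orthonormal coordinates in which the group spans $\{0\}^2\times\R^{d-2}$. Let $\La_{n,L}=[-nR,nR)^2\times[-L,L)^{d-2}$ and $\partial\La_{n,L}=\La_{n,L}\setminus\La_{n-1,L-R}$. Put $a_{n,L}=L^{2-d}\sigma_{\La_{n,L}}(\mu)\le Cn^2$. Then
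\[
L^{2-d}|\partial\La_{n,L}|\le Cn+Cn^2/L,\qquad
L^{2-d}\sigma_{\La_{n,L}}(\mu;\partial\La_{n,L})\le a_{n,L}-a_{n-1,L}+Cn^2/L.
\]
Along a sequence $L\to\infty$, each $a_{n,L}$ converges to some $a_n$. By \eqref{eq:stat} these limits satisfy \eqref{eq:riccati}, so they vanish. Given a bounded $\Delta$ and a large fixed $n$, the box $\La_{n,L}$ contains at least a constant times $L^{d-2}$ disjoint translates of $\Delta$ under the group. Additivity, monotonicity and invariance yield $\sigma_\Delta(\mu)=0$. Hence $\mu\in\GG$.

Finally, a weak limit point of the time averages is a local limit point by Lemma \ref{lem:entire}. It inherits the invariance. It is stationary, because for $f\in\Lcal$ the function $T_tf$ is a uniform limit of functions in $\Lcal$. So it is Gibbs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attractor}]
By Lemma \ref{lem:entire} and Theorem \ref{thm:codim}, it suffices to show that every entire trajectory is constant. By shifting time, it is enough to prove $\rho_h[f]=\rho_0[f]$ for $f\in\Lcal$ and $h>0$.

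Let $U$ be large. Take $n=\lceil C(1+2U)\rceil$ with $C\ge1$ as in Lemma \ref{lem:speed}, and put $F_u=T_u^{\La_n}f$. Uniformly in $u\in[U,2U]$, as $U\to\infty$,
\[
\rho_h[f]-\rho_0[f]=\rho_{h-u}[T_uf]-\rho_{-u}[T_uf]=\int_0^h\rho_{v-u}[\LL F_u]\dd v+o(1).
\]
Averaging over $u$ and using \eqref{eq:cs}, we obtain
\begin{equation}\label{eq:tur}
|\rho_h[f]-\rho_0[f]|\le\int_0^h\Big(\frac2{U^2}\int_U^{2U}\sigma_{\La_n}(\rho_{v-u})\dd u\Big)^{1/2}\Big(\int_U^{2U}\rho_{v-u}[\Gamma F_u]\dd u\Big)^{1/2}\dd v+o(1).
\end{equation}
By Proposition \ref{prop:entropy}, the first inner integral is at most $C(n^d+Un^{d-1})\le CU^2$. Here we use $d\le2$.

For the second, the product rule gives, for almost every $u$,
\[
-\frac{\mathrm d}{\mathrm du}\rho_{v-u}[F_u^2]=\rho_{v-u}[\Gamma F_u]+2\rho_{v-u}\big[F_u(\LL-\LL_{\La_n})F_u\big].
\]
It applies by \eqref{eq:forward} below and the bound $|\partial_uF_u|\le C(|\La_n|+N_{\La_n})$. By Lemma \ref{lem:speed} and \eqref{eq:generators}, the second inner integral is therefore $V_v(U)-V_v(2U)+o(1)$, uniformly in $v$, where $V_v(u)=\rho_{v-u}[(T_uf)^2]$. The function $V_v$ takes values in $[0,\|f\|_\infty^2]$ and is non-increasing by Jensen's inequality. Thus $V_v(U)-V_v(2U)\to0$. By dominated convergence, the right-hand side of \eqref{eq:tur} tends to zero.
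\end{proof}

\subsection{The idea of the counterexample}
The rate in Theorem \ref{thm:counter} encodes a tree of rotating shafts joined by gears. At level $n$ there are $36^n$ shafts of length about $8^n$, and they fit into $\R^3$. A torque of order $2^{-n}$ on each of them is doubled at every gear on its way to the root. Shafts can slip, but a thickness of order $n$ makes this rare. The resistance of the tree is of order $\sum_n4^n8^n/36^n<\infty$, so a torque applied at infinity is felt at finite distance. Gibbs measures carry no torque. Sections \ref{sec:construction}--\ref{sec:driven} make this precise.

\section{Finite speed of propagation and compactness}\label{sec:speed}

\begin{proof}[Proof of Lemma \ref{lem:speed}]
We follow the disagreement argument of \cite{JKSZ}. Let $f$ be $\La_m$-local. Couple the two processes to be compared through common proposals and lifetimes. Their rates and initial states agree in $\La_{n-1}$. A disagreement in $\La_m$ by time $t$ therefore requires a chain of $l=n-1-m$ proposals with marks $u\le K$, increasing times in $[0,t]$ and steps of length at most $R$, ending in $\La_m$. By the Mecke formula, the expected number of such chains is at most $|\La_m|(Kt)^l|B_R|^{l-1}/l!$. This is at most $C\e^{-n}$ for $n\ge C(1+t)$.
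\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:infinitesimal}]
For $f\in\Lcal$ we have $\partial_t\mu[T^{\La_n}_tf]=\mu[(\LL_{\La_n}-\LL)T_t^{\La_n}f]$. Integrate in $t$ and let $n\to\infty$, using \eqref{eq:generators} and Lemma \ref{lem:speed}. Gibbs point processes satisfy the hypotheses by \eqref{eq:gnz}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:entire}]
Let $X'_t$ be $X_t$ without the surviving initial points. Suppose that proposals $(x_i,s_i,r_i,u_i)$ with $s_1<\dots<s_n\le t$ all give points of $X'_t$. Then $x_1,\dots,x_{i-1}$ are present at time $s_i-$, so
\[
s_i+r_i>t,\qquad u_i\le Kb(x_i,\delta_{x_1}+\dots+\delta_{x_{i-1}}).
\]
Apply the Mecke formula, use Assumptions \ref{ass}(ii), and sum over the $n!$ orders of birth. This bounds the $n$-th factorial moment density of $X_t'$ by $K^n\e^{-H}$. Janossy densities are bounded by factorial moment densities, so the law of $X'_t$ is regular.

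Started from $\mu_i$, the configurations $X_t$ and $X'_t$ differ in $\La$ with probability at most $\mu_i[1\wedge\e^{-t}N_\La]$. By tightness, this tends to zero uniformly in $i$ as $t\to\infty$. The densities satisfying \eqref{eq:regular} form a convex, weakly compact subset of $L^1(\pi_\La)$. A diagonal argument and Kolmogorov's theorem give the claim on time averages. They also give a subsequence along which $\mu_iT_{t_i-m}\to\rho_{-m}$ locally for all integers $m\ge0$. Since $T_{t+m}f$ is a uniform limit of functions in $\Lcal$, we get $\mu_iT_{t_i+t}\to\rho_{-m}T_{t+m}=:\rho_t$ for $t\ge-m$. All these limits are regular by the same compactness.
\end{proof}

\section{The local entropy inequality}\label{sec:entropy}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Choose versions of $j,\alpha,\alpha^*$ for $\rho_u$ that are jointly measurable in time. By the forward equation, \eqref{eq:flux} and the Mecke formula, $j_t-j_s=\int_s^t\dot j_u\dd u$ holds $\pi_\La$-almost everywhere, where
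\begin{equation}\label{eq:forward}
\dot j(\zeta)=\int\zeta(\mathrm dx)\,(\alpha-\alpha^*)(x,\zeta-\delta_x)-\int_\La(\alpha-\alpha^*)(x,\zeta)\dd x.
\end{equation}
By \eqref{eq:regular}, $|\dot j|\le C_\La^{1+N_\La}$. Put $g=j\e^H$ on $\{H<\infty\}$ and $g=0$ elsewhere, and let
\[
S_\varepsilon(u)=\pi_\La\big[\e^{-H}(g_u+\varepsilon)\log(g_u+\varepsilon)\big].
\]
As $\varepsilon\downarrow0$, this converges to $\pi_\La[j_u\log g_u]$. The limit is at most $C|\La|$ by \eqref{eq:regular}, and at least $-\log\pi_\La[\e^{-H}]\ge-K|\La|$ by Jensen's inequality. The chain rule gives
\[
S_\varepsilon(t)-S_\varepsilon(s)=\int_s^t\int_\La\pi_\La\big[(\alpha-\alpha^*)D_x\log(g+\varepsilon)\big]\dd x\dd u.
\]
Write $b_0=b(x,\zeta)$. By Assumptions \ref{ass}(iii), $\alpha\le Kjb_0$ and $\alpha\le Kj$. The integrand therefore vanishes if $H(\zeta+\delta_x)=\infty$, and also if $j=\alpha^*=0$. Otherwise $D_x\log(g+\varepsilon)$ lies between $0$ and its limit $\log(\alpha^*/(jb_0))\in[-\infty,\infty]$.

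If $x\notin\partial\La$, then $\alpha=jb_0$. The integrand is non-positive and converges to
\[
-(\alpha-\alpha^*)\log(\alpha/\alpha^*)\le-4(\sqrt\alpha-\sqrt{\alpha^*})^2.
\]
If $x\in\partial\La$ and $\alpha^*\le\alpha$, the integrand is at most $(\alpha-\alpha^*)\log K$. If $x\in\partial\La$ and $\alpha^*>\alpha$, it is at most $(\alpha^*-\alpha)\log^+(Kj/\alpha^*)$. Using $\log^+z\le\sqrt z$ in the second case, both bounds are at most $C\sqrt j\,|\sqrt\alpha-\sqrt{\alpha^*}|$.

Fatou's lemma and the Cauchy--Schwarz inequality now prove the claim with $\sigma_\La(\rho_u;\La\setminus\partial\La)$ on the left. The missing part $\sigma_\La(\rho_u;\partial\La)$ is at most $C|\partial\La|$, hence at most $C(|\partial\La|\sigma_\La(\rho_u;\partial\La))^{1/2}$.
\end{proof}

\section{Construction of the counterexample}\label{sec:construction}

From now on, $O(\cdot)$ hides absolute constants only. We choose, in this order, a small absolute constant $\kappa>0$, an odd integer $k\ge\kappa^{-2}$, a large integer $w_0=w_0(\kappa)$, and a large $\beta=\beta(\kappa,k)\ge1$. Constants $C_k$ depend only on $\kappa$ and $k$, while constants $C$ may depend on all four parameters. Put
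\[
w_n=w_0+\big\lfloor n/(\beta k\kappa^{3/2})\big\rfloor.
\]
Then $w_{n+1}\le2w_n$, and if $\kappa$ is small enough,
\begin{equation}\label{eq:scales}
\e^{-\beta\kappa kw_n/4}\le1000^{-n},\qquad\e^{O(\beta\kappa^2kw_n)}\le C\cdot1.01^n.
\end{equation}
Since $\kappa^2k\ge1$, the second bound also covers $\e^{O(\beta w_n)}$.

\subsection{A spin system on a tree of wires}
Spins take values in $\Z_k$. For $a\in\Z_k$, let $[a]$ be its representative in $(-k/2,k/2)$ and $|a|=|[a]|$.

A \emph{block} of level $n$ is a copy of $\{1,\dots,w_n\}^2$, where $(i,y)$ lies in column $i$ and row $y$. A \emph{wire} of level $n$ is a sequence of $M_n=4k8^n$ such blocks. There is one wire of level $0$, and each wire of level $n$ has $36$ children of level $n+1$.

Consecutive blocks $B,B'$ in a wire of level $n$ form an \emph{internal link} $\ell$. The last block $B$ of the wire and the first blocks $B'$ of its children form another kind of link, a \emph{junction}. For a spin configuration $\phi$ and $1\le y\le w_n$, set respectively
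\begin{equation}\label{eq:q}
q_\ell(y)=\phi_B(w_n,y)-\phi_{B'}(1,y),\qquad q_\ell(y)=2\phi_B(w_n,y)-\sum_{B'}\phi_{B'}(1,y).
\end{equation}
The energy is $E=\sum_BE_B+\sum_\ell E_\ell$, where $E_B$ is the sum of $|\phi(x)-\phi(x')|$ over the nearest-neighbour edges of $B$, and
\[
E_\ell=\sum_yV(q_\ell(y)),\qquad V(q)=\frac k{100}\Big(1-\cos\frac{2\pi q}k\Big).
\]
A unit change of one spin changes the total link energy by at most $1/7$. The second differences of $V$ are at most $1/(2k)$.

We often add $\pm1$ to a run of consecutive blocks, one site at a time and column by column. During such a \emph{sweep} near level $n$, at any moment only $O(w_n)$ terms of $E$ differ from their initial values, each by $O(1)$. So the energy stays within $O(w_n)$ of its initial value.

\subsection{The birth rate}
Index the wires of level $n$ by $v\in\{0,\dots,6^n-1\}^2$, so that the parent of $v$ is $\lfloor v/6\rfloor$. Put $p_n(v)=(4/3)^nv$ and $p_{-1}=0$. Number the columns along the wire by $0\le i<M_nw_n$. With $t=i/(M_nw_n)$, place the site in column $i$ and row $y$ at
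\[
\Big((1-t)\,p_{n-1}(\lfloor v/6\rfloor)+t\,p_n(v)+(y,0),\ \ i+\sum_{m<n}M_mw_m\Big)\in\R^2\times\R.
\]
Since $|p_n|\le2\cdot8^n$, interacting sites are at bounded distance. At a given height, the first rows of two wires with different parents are at least $(4/3)^{n-1}$ apart, whereas $w_n\le C(1+n)$. Hence each unit cube contains boundedly many sites. After a dilation, we can assign disjoint unit cubes $Q_x\subset\R^3$ to the sites $x$, with interacting sites still at bounded distance.

For $\eta\in\Omega$ let $n_x=\eta(Q_x)$ and $\phi(x)=n_x\bmod k$. Let $p(a)$ be the probability that a Poisson variable of mean one equals $a$ modulo $k$. For finite $\eta$ define
\[
H(\eta)=\beta E(\phi)+\sum_x\log\frac{p(\phi(x))}{p(0)}.
\]
The corresponding rate $b$ has finite range and is uniformly elliptic, so it satisfies Assumptions \ref{ass}. It equals $1$ outside the cubes, and on $Q_x$ it is a function $b_x$ of finitely many spins. The counts therefore form a Markov process, with generator $\LL^{\rm c}$, in which $n_x$ increases at rate $b_x$ and decreases at rate $n_x$. Under any $\nu\in\GG$, the DLR equations show that the conditional law of finitely many spins given the others is proportional to $\e^{-\beta E}$.

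For an internal link $\ell$, the torque is measured by the bounded local function
\[
Y_\ell=\exp\Big(-\beta\sum_y\big(V(q_\ell(y)-1)-V(q_\ell(y))\big)\Big).
\]

\begin{lemma}\label{lem:notorque}
We have $\nu[Y_\ell]=1$ for every $\nu\in\GG$ and every internal link $\ell$.
\end{lemma}
\begin{proof}
Let $\delta$ equal $-1$ on the blocks before $\ell$ in its wire, $-2^{-m}\in\Z_k$ on the $m$-th ancestor of this wire, and $0$ elsewhere. Here we use that $k$ is odd. Adding $\delta$ lowers $q_\ell$ by one and leaves all other terms of $E$ unchanged. Thus $Y_\ell=\e^{-\beta(E(\phi+\delta)-E(\phi))}$. Since $\delta$ has finite support, the DLR equations give the claim.
\end{proof}

\begin{proposition}\label{prop:torque}
There is a law $\mu^{\rm c}$ of the counts, with uniformly bounded means, such that $\mu^{\rm c}[\LL^{\rm c}F]=0$ for every bounded function $F$ of finitely many counts, and $\mu^{\rm c}[Y_\ell]>1$ for some internal link $\ell$.
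\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $d=3$. Sample the counts from $\mu^{\rm c}$, place the points independently and uniformly in their cubes, and add an independent unit Poisson process outside the cubes. Call the resulting law $\mu$. For $F\in\Lcal$, the conditional expectation of $\LL F$ given the counts is $\LL^{\rm c}$ applied to the conditional expectation of $F$; the part outside the cubes contributes zero by the Mecke formula. Hence $\mu$ is stationary by Lemma \ref{lem:infinitesimal}, and $\mu\notin\GG$ by Lemma \ref{lem:notorque}.

For $d>3$, use independent, non-interacting copies of the counts on the cubes $Q_x\times(z+[0,1)^{d-3})$, one copy for each $z\in\Z^{d-3}$. The same argument applies.
\end{proof}

\section{Escaping from bad configurations}\label{sec:descent}

Fix $N\ge1$ and keep only the levels $0,\dots,N$. Replace the last block of each wire of level $N$ by a single spin, called a \emph{rotor}. It enters its link as a block with constant spins would. Let $\bar\nu\propto\e^{-\beta E}$ be the law of this finite spin system. All constants below are independent of $N$.

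For a block $B$ of side $w$ put
\[
\Delta_B=\min_{c\in\Z_k}\sum_{y=1}^w\big(|\phi_B(1,y)-c|+|\phi_B(w,y)-c|\big),
\]
and let $c_B$ be a minimizer, chosen by a fixed rule. For a rotor, $c_B$ is its spin and $\Delta_B=0$. Call $B$ \emph{rough} if $\Delta_B>\kappa kw$. Define $q^*_\ell$ by \eqref{eq:q}, with the spins of each block $B$ replaced by $c_B$. Call $\ell$ \emph{critical} if none of its blocks is rough and $|q^*_\ell|\ge(\frac12-4\kappa)k$.

\begin{lemma}\label{lem:descent}
Let $\Bcal$ be the event that a given block of side $w$ is rough, or the event that a given link with $w$ rows is critical. There is a family of at most $\e^{C_kw}$ sequences $0=\delta_0,\dots,\delta_T$, each with $T\le C_kw^2$, with the following properties. Consecutive terms differ by $\pm1$ at one site, which is not a rotor and lies within $k$ blocks of the given block or link. For each $\phi\in\Bcal$, one of the sequences satisfies
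\[
\max_tE(\phi+\delta_t)\le E(\phi)+O(\kappa^2kw),\qquad E(\phi+\delta_T)\le E(\phi)-\kappa kw/3.
\]
\end{lemma}

\begin{proof}[Proof for a rough block]
\emph{Step 1: removing small contours.} Call two edges of $B$ adjacent if they lie on a common unit square. A \emph{contour} is a connected component $\gamma$ of the set of edges with $\nabla\phi\ne0$. Its weight is $\sum_{e\in\gamma}|\nabla\phi(e)|$. The field $\mathbf 1_\gamma\nabla\phi$ has zero circulation around each unit square, so it equals $\nabla\xi_\gamma$ for some function $\xi_\gamma$.

Call $\gamma$ \emph{small} if its weight is less than $w$ and it touches neither end column. Then some row contains no horizontal edge of $\gamma$, so we can normalize $\xi_\gamma$ to vanish on both end columns. Let $\xi$ be the sum of $\xi_\gamma$ over the small contours, and put $s=\phi_B-\xi$. Then $E_B(\phi)=E_B(s)+E_B(\xi)$, while $E_B(s'+\xi)\le E_B(s')+E_B(\xi)$ for every $s'$. The links do not see $\xi$. It therefore suffices to construct a path starting from $s$, and to estimate the energy as if $\xi=0$.

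Write $W=E_B(s)=W_{\rm h}+W_{\rm v}$ for the horizontal and vertical parts. Let $i_0$ be the first column of least vertical energy $v$, so that $wv\le W_{\rm v}$. Taking $c=s(i_0,1)$ shows that $\Delta_B\le W_{\rm h}+2wv\le2W$. Cover $B$ by $L=O(\kappa^{-4})$ squares of side $\lfloor\kappa^2w\rfloor$, so that every edge lies in one of them. Below, a spin is overwritten by unit steps along a shortest arc.

\emph{Step 2: the case $W\le Lkw$.} Overwrite the columns $i_0+1,\dots,w$ and then $i_0-1,\dots,1$ by column $i_0$, site by site. By the triangle inequality, overwriting a site does not increase the horizontal energy of its row. At an end column, the link energy grows by at most $1/7$ of the horizontal energy removed. Completed columns have vertical energy $v$. Hence the energy never exceeds its initial value by more than $v+O(k)=O(\kappa^{-4}k)$, which is $O(\kappa^2kw)$ for large $w_0$. At the end it has dropped by at least $\frac67W_{\rm h}+W_{\rm v}-wv$.

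Now all columns agree. As long as two rows $y,y+1$ differ, add $\pm1$ to all sites above row $y$, column by column, with the sign that reduces the difference. Each of these $v$ rounds raises the energy by $O(w)$ on the way and finally lowers it by at least $w-2w/7$. The total gain is at least $\frac57W\ge\frac5{14}\Delta_B\ge\kappa kw/3$. In this case put $U=B$.

\emph{Step 3: the case $W>Lkw$.} One of the squares carries energy at least $kw$. Let $U$ be the smallest rectangle formed by its first columns that carries energy at least $kw$. Then $U$ carries at most $2kw$. Overwrite $s$ by $0$ on $U$, column by column. At any time, only $O(\kappa^2w)$ edges and link terms can have increased, each by at most $k$. At the end the energy inside $U$ is zero. So the barrier is $O(\kappa^2kw)$ and the gain is at least $kw-O(\kappa^2kw)\ge\kappa kw/3$.

\emph{Step 4: counting.} In both cases the sequence of increments has length at most $C_kw^2$. It is determined by $U$ and $s|_U$, and the energy of $s$ in $U$ is at most $2Lkw$. Consider the components of the set of edges in $U$ with $\nabla s\ne0$. Each one either touches the outer layer of sites of $U$, or is a whole contour of weight at least $w$. There are at most $2Lk$ of the second kind. The edge set is thus specified by a subset of the $O(w)$ edges touching the outer layer, at most $2Lk$ further root edges, and an exploration of a bounded-degree graph with $O(Lkw)$ binary decisions. Including the values of $\nabla s$, one value of $s$, and the choice of $U$, there are at most $\e^{C_kw}$ possibilities.
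\end{proof}

\begin{proof}[Proof for a critical link]
No block of $\ell$ is rough, so $\sum_y|q_\ell(y)-q_\ell^*|\le76\kappa kw$. Hence we can write $2\pi q_\ell(y)/k\equiv\pi+r_y$ modulo $2\pi$, with $\sum_y|r_y|\le\varepsilon w$ and $\varepsilon=160\pi\kappa\le1/8$. For $0\le m\le k/4$ and $t=2\pi m/k$, changing $q_\ell$ by $\pm m$ changes $E_\ell$ by
\begin{equation}\label{eq:saddle}
\frac k{100}\sum_y\big(\cos(r_y\pm t)-\cos r_y\big)\le\frac{kw}{100}\big(\varepsilon t-(1-\varepsilon)(1-\cos t)\big)\le\frac{kw}{100}\Big(\varepsilon t-\frac{t^2}4\Big).
\end{equation}
This is always at most $\varepsilon^2kw/100$. For $m=\lfloor k/4\rfloor$ it is at most $-kw/800$.

Take the $k$ internal links nearest to $\ell$ on one side, all in one wire; if $\ell$ is a junction, take them in a child. For such a link $\ell'$, a sweep of the blocks between $\ell$ and $\ell'$ changes $q_\ell$ by $\pm1$ and $q_{\ell'}$ by $\mp1$, and leaves all other terms of $E$ unchanged. It does not involve a rotor. By the bound on the second differences of $V$, one of the two signs increases $E_{\ell'}$ by at most $w/k$. At least $k/2$ of the links share such a sign. Perform the sweeps with this sign for $\lfloor k/4\rfloor$ of them, one after another. By \eqref{eq:saddle}, the barrier is $O(\kappa^2kw)$ and the gain is at least $kw/800-w\ge\kappa kw/3$. There are at most $2^{k+1}$ such sequences.
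\end{proof}

For a function $\bar u$ of the spins and a site $x$ that is not a rotor, put $\Ecal_x=\bar\nu[(\bar u(\phi+1_x)-\bar u(\phi))^2]$.

\begin{corollary}\label{cor:hardy}
Let $\bar\nu[\bar u^2]=1$, and let $\Bcal$ be as in Lemma \ref{lem:descent} with $w=w_n$. Then
\[
\bar\nu[\mathbf 1_\Bcal\bar u^2]\le1000^{-n}+C\cdot1.01^n\sum_x\Ecal_x,
\]
where $x$ ranges over the sites within $k$ blocks of the given block or link.
\end{corollary}
\begin{proof}
For $\phi\in\Bcal$ and its sequence,
\[
\bar u(\phi)^2\le2\bar u(\phi+\delta_T)^2+2T\sum_t\big(\bar u(\phi+\delta_t)-\bar u(\phi+\delta_{t-1})\big)^2.
\]
Multiply by $\bar\nu(\phi)$, and use the energy bounds to replace this weight by the weights of the shifted configurations. Sum over the $\phi$ assigned to a fixed sequence, and then over the sequences. Since translations are injective, we get
\[
\bar\nu[\mathbf 1_\Bcal\bar u^2]\le\e^{C_kw}\Big(\e^{-\beta\kappa kw/3}+\e^{O(\beta\kappa^2kw)}\sum_x\Ecal_x\Big).
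\]
Choose $\beta\ge C_k$, so that $\e^{C_kw}\le\e^{\beta\kappa^2kw}$, and apply \eqref{eq:scales}.
\end{proof}

\section{Driving the system from the boundary}\label{sec:driven}

Let $\lambda_n=2^{-n}\lambda_0$, where $\lambda_0>0$ will be small. A state $z$ of the truncated system consists of the counts and the rotors. Let $\nu$ be the law under which the spins have law $\bar\nu$ and, given the spins, the counts are independent Poisson variables of mean one conditioned on their residues.

The counts evolve with the birth rates $b_x$ given by the truncated energy and with death rates $n_x$. These moves are reversible for $\nu$. In addition, each rotor moves by $\pm1$, from state $z$ to state $z'$, at rate $\min(1,\nu(z')/\nu(z))\,\e^{\mp\lambda_N/2}$. The chain is irreducible, and its birth rates are bounded by a constant $K$ independent of $N$. It thus has a stationary law $\mu_N=u^2\nu$ with $u>0$, under which each count is dominated by a Poisson variable of mean $K$.

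Let $e=(z,z')$ range over the births and the rotor steps $+1$. For a birth put $c_e=\nu(z)b_x(z)$ and $\omega_e=0$. For a rotor step put $c_e=\min(\nu(z),\nu(z'))$ and $\omega_e=-\lambda_N$. The forward and backward rates are then $c_e\e^{\omega_e/2}/\nu(z)$ and $c_e\e^{-\omega_e/2}/\nu(z')$. The total jump rate is $\mu_N$-integrable, so
\[
\Dcal=\sum_ec_e\big(\e^{\omega_e/4}u(z)-\e^{-\omega_e/4}u(z')\big)^2<\infty.
\]

Let $\bar u=\nu[u^2\mid\phi]^{1/2}$, so that the spins have law $\bar u^2\bar\nu$ under $\mu_N$. Define $\Ecal_x$ as above. For a rotor $\theta$ put $\Ecal_\theta=\bar\nu[(\bar u(\phi)-\e^{\lambda_N/2}\bar u(\phi+1_\theta))^2]$. We claim that
\begin{equation}\label{eq:project}
\sum_x\Ecal_x\le C\Dcal,\qquad\sum_\theta\Ecal_\theta\le C\e^{\beta w_N}\Dcal.
\end{equation}
The second bound follows from Minkowski's inequality and $c_e\ge\e^{-\beta w_N}\nu(z)$. For the first, let $v$ be the conditional $\nu$-mean of $u$ given all coordinates except $n_x$. The conditional law of $n_x$ has a density in $[1/C,C]$ with respect to the Poisson law. By the Poisson Poincar\'e inequality, $\nu[(u-v)^2]\le C\Dcal_x$, where $\Dcal_x$ is the part of $\Dcal$ coming from births at $x$. The function $\bar v=\nu[v^2\mid\phi]^{1/2}$ does not depend on $\phi(x)$. Hence $\Ecal_x\le C\bar\nu[(\bar u-\bar v)^2]\le C\nu[(u-v)^2]$, which proves the claim.

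\subsection{The dissipation is bounded}
\begin{lemma}\label{lem:dissipation}
If $\lambda_0$ is small enough, then $\Dcal\le1$ for all $N$.
\end{lemma}
\begin{proof}
Give the weight $\lambda_\ell=\lambda_n$ to the internal links of level $n$ and to the junctions between levels $n-1$ and $n$. Put
\[
G=\sum_\ell\lambda_\ell[q^*_\ell],\qquad g_e=G(z')-G(z)-\omega_e.
\]
For a move in a block or rotor $B$ of level $n$, we have $|g_e|\le3k\lambda_n$. Let $\Bcal_B$ be the event that some link containing $B$ is critical or has a rough block. We claim that $g_e=0$ if $z\notin\Bcal_B$, unless $B$ is the first block of level $0$.

Indeed, if $B$ is not rough, a unit change of one spin changes $c_B$ by some integer $a$ with $|a|\le\kappa k+1\le2\kappa k$. No link of $B$ is critical, so no representative $[q_\ell^*]$ wraps around. The link before $B$ contributes $-\lambda_na$. The link after $B$ contributes $\lambda_na$ if it is internal, and $\lambda_{n+1}\cdot2a=\lambda_na$ if it is a junction. For a rotor, $G$ changes by $-\lambda_N=\omega_e$. This proves the claim.

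Let $\LL_N$ be the generator of the chain. If $\log F$ is bounded, stationarity gives $\mu_N[\LL_NF/F]\ge\mu_N[\LL_N\log F]=0$. Take $F=u_\varepsilon\e^{-G/2}$ with $u_\varepsilon=(\varepsilon\vee u)\wedge\varepsilon^{-1}$, and let $\varepsilon\downarrow0$. Dominated convergence applies because $u_\varepsilon(z')/u_\varepsilon(z)\le1+u(z')/u(z)$, and likewise with $z,z'$ exchanged. Combining the two directions of each $e$, we obtain
\[
\Dcal\le2\sum_ec_e\,u(z)u(z')\big(\cosh(g_e/2)-1\big).
\]
Now $u(z)u(z')\le Cu(z)^2+C(\e^{\omega_e/4}u(z)-\e^{-\omega_e/4}u(z'))^2$ and $c_e\le C\nu(z)$. For $3k\lambda_0\le1$ it follows that
\[
\Dcal\le C\lambda_0^2\Big(\Dcal+1+\sum_n4^{-n}w_n^2\sum_{B\text{ of level }n}\mu_N(\Bcal_B)\Big).
\]
There are $4k\cdot288^n$ blocks of level $n$. By Corollary \ref{cor:hardy} and \eqref{eq:project}, the inner sum is at most $C(0.288^n+1.01^n\Dcal)$. Thus $\Dcal\le C\lambda_0^2(1+\Dcal)$, with $C$ independent of $N$ and $\lambda_0$.
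\end{proof}

\subsection{The torque reaches a fixed level}
Fix such a $\lambda_0$. Let $y_n$ be the average of $\mu_N[Y_\ell]$ over the internal links of level $n$.

\begin{lemma}\label{lem:transport}
We have $y_N-1\ge\lambda_N-C\cdot0.48^N$, and $y_n-1\ge2(y_{n+1}-1)-C\cdot0.48^n$ for $n<N$.
\end{lemma}
\begin{proof}
Let $n<N$. Take an internal link $\ell$ in a wire of level $n$, and internal links $\ell_1$ before $\ell_2$ in one of its children. Let $\delta$ equal $-1$ on the blocks after $\ell$ in the parent, $-2$ on the blocks before $\ell_1$ in the child, $-1$ between $\ell_1$ and $\ell_2$, and $0$ elsewhere. Adding $\delta$ raises $q_\ell$ by one, lowers $q_{\ell_1}$ and $q_{\ell_2}$ by one, and changes no other term of $E$. Therefore
\[
\bar\nu(\phi+\delta)\,Y_\ell(\phi+\delta)=\bar\nu(\phi)\,Y_{\ell_1}(\phi)Y_{\ell_2}(\phi),
\]
and so
\begin{align*}
\big|\mu_N[Y_\ell]-\mu_N[Y_{\ell_1}Y_{\ell_2}]\big|
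&\le\sum_\phi\bar\nu(\phi+\delta)Y_\ell(\phi+\delta)\,\big|\bar u(\phi+\delta)^2-\bar u(\phi)^2\big|\\
&\le C\e^{O(\beta w_n)}\|\bar u(\cdot+\delta)-\bar u\|_{L^2(\bar\nu)}.
\end{align*}
The shift $\delta$ is the result of two sweeps of total length at most $C8^nw_n^2$, which visit each site at most twice. By the Cauchy--Schwarz inequality, the last expression is at most
\[
C\e^{O(\beta w_n)}\Big(8^nw_n^2\sum_x\Ecal_x\Big)^{1/2},
\]
where $x$ ranges over the two wires. Average over the $36^{n+1}$ children. By concavity, \eqref{eq:scales}, \eqref{eq:project} and Lemma \ref{lem:dissipation}, the average error is at most
\[
Cw_n\,1.01^n(8/36)^{n/2}\le C\cdot0.48^n.
\]
Let $\bar Y$ be the mean of $Y_{\ell'}$ over the internal links $\ell'$ of the child. The mean of $Y_{\ell_1}Y_{\ell_2}$ over distinct pairs is at least $\bar Y^2-\e^{O(\beta w_n)}8^{-n}$, and $\bar Y^2\ge2\bar Y-1$. Averaging also over $\ell,\ell_1,\ell_2$ proves the second inequality.

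For an internal link $\ell$ of level $N$, let $\delta$ equal $1$ on all blocks after $\ell$, including the rotor $\theta$. Then $\bar\nu(\phi+\delta)=\bar\nu(\phi)Y_\ell(\phi)$, so
\[
\mu_N[Y_\ell]-\e^{\lambda_N}=\sum_\phi\bar\nu(\phi+\delta)\big(\bar u(\phi)^2-\e^{\lambda_N}\bar u(\phi+\delta)^2\big).
\]
Realize $\delta$ by one sweep that ends with the rotor step. The same estimate, with $\Ecal_\theta$ for the last step, gives $|y_N-\e^{\lambda_N}|\le C\cdot0.48^N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torque}]
Iterating Lemma \ref{lem:transport} gives
\[
2^n(y_n-1)\ge\lambda_0-C\sum_{m\ge n}0.96^m,\qquad n\le N.
\]
Fix $n$ so large that the right-hand side is at least $\lambda_0/2$. By Poisson domination, the laws of the counts under $\mu_N$ converge in finite-dimensional distributions along a subsequence, to a law $\mu^{\rm c}$ with means at most $K$.

If $F$ is a bounded function of finitely many counts, then $\LL_NF=\LL^{\rm c}F$ for large $N$, so $\mu_N[\LL^{\rm c}F]=0$. The function $\LL^{\rm c}F$ depends on finitely many counts and grows at most linearly. By uniform integrability, $\mu^{\rm c}[\LL^{\rm c}F]=0$. Finally, the average of $\mu^{\rm c}[Y_\ell]$ over the internal links of level $n$ is at least $1+2^{-n-1}\lambda_0>1$.
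\end{proof}

\end{document}
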